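\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{claim}{Claim}

\newcommand{\DD}{\mathcal{D}}

\title{A short proof of the star-comb lemma for finite digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reich proved that a strongly connected directed graph with a large
prescribed set $U$ of vertices has a butterfly minor that is shaped by a
star or by a comb and has many teeth in $U$.

We give a short, self-contained proof with an explicit bound. All stars
come from one application of Dilworth's theorem, to the strong components
that remain after deleting a vertex. If no star exists, then deleting
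vertices one at a time produces a ladder, which contracts to a comb.
\end{abstract}

\maketitle

\section{Introduction}

The star-comb lemma describes how a connected graph links up a large set
of its vertices (see \cite[Lemma~8.2.2]{diestel} for the infinite version):
\begin{equation}\label{eq:undirected}
\parbox{0.85\textwidth}{\emph{If $U$ is a set of vertices of a connected
graph and $|U|$ is large enough in terms of $n$, then the graph contains a
subdivided star or a comb with $n$ teeth in $U$.}}
\tag{$\ast$}
\end{equation}
Here the \emph{teeth} of a subdivided star are its leaves. A \emph{comb}
consists of a path, its \emph{spine}, and disjoint, possibly trivial, paths
that meet the spine exactly in their first vertex. The last vertices of
these paths are its \emph{teeth}. Its \emph{junctions} are its vertices of
degree~$3$ and its teeth of degree~$2$.

For directed graphs, B\"urger and Melcher \cite{bm} obtained a version of
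the star-comb lemma in terms of arborescences. Versions that retain strong
connectivity are due to Reich, for finite \cite{finite} and for infinite
\cite{infinite} directed graphs. Hamann and Heuer \cite[Theorem~3.4]{hh}
gave a shorter argument for the finite case without a prescribed set $U$.
We know of no earlier proof of the full finite statement other than Reich's.

To state it, write $\DD(G)$ for the directed graph that has two opposite
edges in place of each edge of a graph $G$. A directed graph is
\emph{shaped by a star} if it is a directed cycle or if, for some
subdivided star $S$,
\begin{enumerate}[label=(\roman*)]
\item\label{star1} it equals $\DD(S)$, or
\item\label{star2} it arises from $\DD(S)$ by expanding the centre, of
degree $d\geq3$ in $S$, into a directed cycle of length $d$, with one of
the $d$ branches attached at each vertex of the cycle.
\end{enumerate}
It is \emph{shaped by a comb} if, for some comb $C$,
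\begin{enumerate}[label=(\alph*)]
\item\label{comb1} it equals $\DD(C)$, or
\item\label{comb2} it arises from $\DD(C)$ by expanding every junction into
a directed triangle, with the branches at that junction attached at
distinct vertices of the triangle. If there are only two branches, the
third vertex of the triangle becomes the tooth.
\end{enumerate}
The teeth are inherited from $S$ or $C$, and every vertex of a directed
cycle counts as a tooth. We prove Reich's theorem
\cite[Theorem~1.1]{finite} in the following explicit form.

\begin{thm}\label{main}
Let $n\geq1$, let $D$ be a strongly connected directed graph, and let
$U\subseteq V(D)$ with $|U|\geq g(n):=(2n^2)^{56n^3}$. Then some butterfly
minor of $D$ is shaped by a star or by a comb and has $n$ teeth in $U$.
\end{thm}

The proof in \cite{finite} uses \eqref{eq:undirected} and the structure of
`laced' paths to build a centre, which is a vertex, a cycle or a chain of
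cycles. It attaches many vertices of $U$ to the centre, and then sorts
through the possible patterns of attachment by repeated use of Ramsey's
theorem. (Our description and numbering follow the arXiv version.)

We need none of these steps. Instead we ask how many strong components can
meet $U$ after one vertex is deleted. If there are many, then a chain or an
antichain among them yields a star. If there are always few, then one of
them always keeps a fixed fraction of $U$, and induction yields a ladder
with a vertex of $U$ in every layer. A cycle through many layers would give
many strong components after all. So there is no such cycle, and this lets
us contract the ladder to a comb.

Some ingredients are borrowed, although we prove them here.
Proposition~\ref{three} is Reich's \cite[Observation~3.2 and
Proposition~5.2]{finite}, and we use it to assemble the comb much as Reich
does. We derive it by counting edges, using a bound on cycle lengths in
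minimally strongly connected directed graphs that appears in \cite{alp}.
Two smaller devices also occur in \cite{finite}: contracting two
arborescences into the centre of a star, and using minimality to find a
vertex of $U$ that can only be reached through a given edge.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:three} treats
sets of two or three vertices. In Section~\ref{sec:ladder} we find a star
or a ladder, and in Section~\ref{sec:proof} we turn the ladder into a comb.

\section{Preliminaries}\label{sec:prelim}

Directed graphs are finite, and loops and duplicate edges are discarded
whenever they arise. Paths, walks and cycles in directed graphs are
directed, and \emph{strong} means strongly connected. An \emph{$X$--$Y$
path} meets $X$ exactly in its first vertex and $Y$ exactly in its last; it
may be trivial. A \emph{double path} is $\DD(P)$ for an undirected path $P$.

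We use the following easy consequence of Dilworth's theorem
\cite{dilworth}: a partial order whose chains have at most $a$ elements and
whose antichains have at most $b$ elements has at most $ab$ elements.
(Elements of equal height form an antichain.)

\subsection{Butterfly minors}
Suppose that $(w,v)$ is the only edge entering $v$, or that $(v,w)$ is the
only edge leaving $v$. To \emph{absorb} $v$ is to contract this edge and
call the resulting vertex $w$. A \emph{butterfly minor} is obtained by
deleting vertices and edges and absorbing vertices. The deletions can
always be carried out first, so this agrees with the definition in
\cite{finite}. Our naming rule is also the one used there to give meaning
to `teeth in $U$'. Absorbing a vertex of a strong directed graph leaves it
strong.

\begin{obs}\label{cycle}
If two vertices lie on a common cycle in a butterfly minor of $H$, then
they lie on a common cycle in $H$.
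\end{obs}

\begin{proof}
When the absorption of $v$ into $w$ is undone, a cycle either remains a
cycle or becomes one after inserting $v$ next to $w$.
\end{proof}

To \emph{split} a vertex is to replace it by two vertices, one with its
in-edges and one with its out-edges. The next observation lets us work on
one part of a directed graph at a time.

\begin{obs}\label{replace}
Let $H'$ be a butterfly minor of $H$ and let $Z\subseteq V(H')$. Suppose
that $G$ contains a copy of $H$ in which some vertices of $Z$ may be split,
and that no further edge of $G$ is incident with $V(H)\setminus Z$. Then
replacing this copy by $H'$, with the same vertices split, gives a
butterfly minor of $G$.
\end{obs}

\begin{proof}
Perform the same operations in $G$ as in $H$. Only vertices outside $Z$ are
deleted or absorbed, and these have the same degrees in both. An absorption
into $z\in Z$ along an out-edge of $z$ gives $z$ only new out-edges, and
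one along an in-edge gives it only new in-edges. So if $z$ is split, each
new edge arrives at the correct half. Edges that become loops in $H$ are
deleted in $G$ too.
\end{proof}

\section{Connecting two or three vertices}\label{sec:three}

\begin{prop}\label{three}
Let $Z$ be a set of two or three vertices of a strong directed graph $D$.
Then $D$ has a butterfly minor that contains $Z$ and is either
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{tree} $\DD(T)$ for a tree $T$ whose leaves lie in $Z$, or
\item\label{triangle} a directed triangle together with three disjoint,
possibly trivial, double paths that join its three vertices to three
vertices of $Z$.
\end{enumerate}
In particular, if $|Z|=2$, it is a double path between the two vertices
of $Z$.
\end{prop}

\begin{proof}
Among the strong butterfly minors of $D$ containing $Z$, let $H=(V,E)$ have
the fewest edges. Then deleting any edge destroys strong connectivity.
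Moreover, no vertex outside $Z$ can be absorbed, so these vertices have
in- and out-degree at least~$2$.

Let $C$ be any cycle in $H$. We can build $H$ from $C$ by repeatedly adding
an ear, that is, a new edge with its tail in the part already built,
followed by a shortest path back to that part. An ear without new vertices
would be a superfluous edge. So each ear has $j\geq1$ new vertices and
$j+1\leq 2j$ edges. Hence
\begin{equation}\label{eq:count}
2|V|-|Z|\;\leq\;|E|\;\leq\;|C|+2(|V|-|C|)\;=\;2|V|-|C|,
\end{equation}
and therefore $|C|\leq|Z|$.

Every edge of $H$ lies on a cycle. So if all cycles have length $2$, then
$H=\DD(T)$ for a tree $T$, whose leaves lie in $Z$ by the degree condition.
This gives \ref{tree} and settles the case $|Z|=2$.

Otherwise we may take $|C|=|Z|=3$, and equality holds in \eqref{eq:count}.
Thus in- and out-degree are both $1$ on $Z$ and both $2$ elsewhere. In
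$H-E(C)$ every vertex still has equal in- and out-degree, so its weak
components are strong. Each of them meets the triangle $C$, and does so in
only one vertex, as otherwise an edge of $C$ would be superfluous. Each of
these three components also meets $Z$, since otherwise we could delete all
of it except its vertex on $C$ and then absorb that vertex. By the case
$|Z|=2$ and Observation~\ref{replace}, we can replace each component by a
possibly trivial double path from its vertex on $C$ to its vertex in $Z$.
This gives \ref{triangle}.
\end{proof}

\section{Constructing a star or a ladder}\label{sec:ladder}

Fix $n\geq3$, a directed graph $D$ and a set $U\subseteq V(D)$. We call the
vertices in $U$ \emph{terminals} and put $s:=2n^2$. By a \emph{star} we now
mean a butterfly minor of $D$ that is shaped by a star and has $n$ teeth
in $U$.

\begin{lem}\label{star}
Let $H$ be a strong subgraph of $D$ and let $r\in V(H)$. If at least $s$
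strong components of $H-r$ contain a terminal, then there is a star.
\end{lem}

\begin{proof}
Order the strong components of $H-r$ by letting $K\leq K'$ if $H-r$
contains a path from $K$ to $K'$. Among those containing a terminal there
is an antichain $K_1,\dots,K_n$ or a chain $K_1<\dots<K_{2n}$.

Given an antichain, fix a spanning out-arborescence and a spanning
in-arborescence of $H$, both rooted at $r$. For each $i$ take an $r$--$K_i$
path in the first and a $K_i$--$r$ path in the second. An inner vertex of a
path of the first kind lies in a component strictly below some $K_i$, and
one of the second kind lies in a component strictly above some $K_j$. So no
inner vertex is of both kinds or lies in one of $K_1,\dots,K_n$. In the
union of these paths and components, the inner vertices of the first kind
therefore have in-degree $1$ and those of the second kind have
out-degree~$1$. Absorb them all into $r$. Now each $K_i$ is joined to $r$
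by one edge in each direction.

Given a chain, take an $r$--$K_1$ path and a $K_{2n}$--$r$ path in $H$, and
a $K_i$--$K_{i+1}$ path in $H-r$ for each $i<2n$. Their inner vertices lie,
respectively, strictly below $K_1$, strictly above $K_{2n}$, and strictly
between $K_i$ and $K_{i+1}$. So no inner vertex lies on two of the paths or
in one of $K_1,\dots,K_{2n}$. In the union of these paths and components,
absorb all the inner vertices. Now $r,K_1,\dots,K_{2n}$ are joined
cyclically by single edges.

In both cases exactly one edge enters $K_i$ and exactly one edge leaves it.
Add these two edges to $K_i$, with their outer ends identified to a vertex
$p$. The result is strong, so by Proposition~\ref{three} it has as a
butterfly minor a double path from $p$ to a terminal $u_i\in K_i$. By
Observation~\ref{replace} we may thus replace $K_i$ by a possibly trivial
double path from some vertex $z_i$ to $u_i$, with both edges attached
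at $z_i$.

For the antichain, this is a star of type \ref{star1}. For the chain, it is
a cycle $rz_1\dots z_{2n}r$ with $2n$ double paths attached. Choose $n$ of
them that are all trivial or all non-trivial. Delete the others except for
their vertices $z_i$, and absorb these vertices and $r$. What remains is a
cycle of $n$ terminals or a star of type \ref{star2}.
\end{proof}

Suppose that there is no star. Then for every integer $t\geq1$ and every
vertex $r$ of $D$:
\begin{equation}\label{eq:big}
\parbox{0.85\textwidth}{\emph{If a strong subgraph $H$ of $D$ has at least
$st$ terminals, then some strong component of $H-r$ has at least $t$
terminals.}}
\tag{$\dagger$}
\end{equation}
Indeed, otherwise $H$ would have at most $1+(s-1)(t-1)<st$ terminals by
Lemma~\ref{star}.

We say that a walk \emph{traverses} a sequence of sets if its vertex
sequence can be cut into consecutive non-empty segments, one in each set of
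the sequence in turn.

\begin{lem}\label{ladder}
Suppose that there is no star. Let $k\geq1$, let $H$ be a strong subgraph
of $D$ with at least $s^{2k-2}$ terminals, and let $x,y\in V(H)$. Then
there are a partition $L_1,\dots,L_k$ of $V(H)$ and a walk in $H$ from $x$
to $y$ that traverses
\[
L_1,\dots,L_{k-1},L_k,L_{k-1},\dots,L_1
\]
and visits a terminal in every $L_i$.
\end{lem}

\begin{proof}
We use induction on $k$. For $k=1$ take any walk from $x$ to $y$ through a
terminal. Now let $k\geq2$. By \eqref{eq:big}, $H-y$ has a strong subgraph
with at least $s^{2k-3}$ terminals. Let $F$ be a minimal one.

Follow an $x$--$F$ path in $H$ and continue along a path in $F$ towards a
terminal. Stop at the first vertex $a$ of $F$ that is a terminal or has
out-degree at least $2$ in $F$. By \eqref{eq:big}, some strong component
$H'$ of $F-a$ has at least $s^{2k-4}$ terminals. Our path avoids $H'$,
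because its vertices in $F$ can reach a terminal within $F$ only through
$a$, whereas every vertex of $H'$ reaches one within $F-a$.

We claim that $F$ contains a path from $a$ to some terminal $u$ that avoids
$H'$. If $a$ is a terminal, let $u:=a$. Otherwise fix an $a$--$H'$ path in
$F$ and an edge $e$ of $F$ that has tail $a$ and is not on this path. In
$F-e$ every vertex still reaches $a$. So the vertices that $a$ reaches in
$F-e$ induce a strong subgraph of $F-e$, and this subgraph contains $H'$.
By the minimality of $F$, it misses a terminal $u$ of $F$. Any $a$--$u$
path in $F$ avoids $H'$, since its segment from $H'$ to $u$ would lie in
$F-e$. This proves the claim.

We thus have a walk from $x$ to $u$ that avoids $H'$. Extend it by a
$u$--$H'$ path in $H$, ending in $x'$ say. Also take an $H'$--$y$ path in
$H$, starting in $y'$ say. By induction there are a partition
$L_2,\dots,L_k$ of $V(H')$ and a corresponding walk in $H'$ from $x'$ to
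$y'$. Concatenate the three walks and put $L_1:=V(H)\setminus V(H')$. As
$x,u,y\in L_1$, the result is as required.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

If $n\leq2$, Proposition~\ref{three} gives a double path between two
terminals, which is shaped by a comb. So let $n\geq3$, and assume that
there is no star.

Put $k:=2s(6n+1)$. Since $2k\leq56n^3$, we can apply Lemma~\ref{ladder}
with $H=D$ and $x=y$. The vertices and edges of the resulting closed walk
form a strong subgraph $G$, our \emph{ladder}; see Figure~\ref{fig:ladder}.
Restricted to $V(G)$, the sets $L_1,\dots,L_k$ are its \emph{layers}. Every
layer contains a terminal. Consecutive layers are joined by exactly one
edge in each direction, and there are no other edges between layers.

\begin{figure}[ht]
\begin{tikzpicture}[>=stealth]
\foreach \i in {1,...,5}{
  \draw[rounded corners, fill=gray!15]
    ({2.2*\i-0.6},-0.8) rectangle ({2.2*\i+0.6},0.8);
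  \fill[magenta] ({2.2*\i},0) circle (2.2pt);
  \node at ({2.2*\i},-1.2) {$L_{\i}$};
}
\foreach \i in {1,...,4}{
  \draw[->] ({2.2*\i+0.4},0.45) -- ({2.2*\i+1.8},0.45);
  \draw[->] ({2.2*\i+1.8},-0.45) -- ({2.2*\i+0.4},-0.45);
}
\end{tikzpicture}
\caption{A ladder with a terminal in each layer. The layers themselves need
not be strong.}
\label{fig:ladder}
\end{figure}

\begin{claim}
No cycle of $G$ meets $2s+2$ layers.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that a cycle $C$ meets $L_a$ and $L_b$, where $b-a\geq2s+1$. Choose
vertices $p\in L_a$ and $q\in L_b$ on $C$. They divide $C$ into a $p$--$q$
path $P$ and a $q$--$p$ path $Q$. For $a\leq i<b$, the edge from $L_i$ to
$L_{i+1}$ lies on $P$ and the edge from $L_{i+1}$ to $L_i$ lies on $Q$.

For each $i$ with $a<i<b$, choose a terminal $u_i\in L_i$, a $C$--$u_i$
path $R_i$ and a $u_i$--$C$ path $S_i$ in $G$. Both paths lie within $L_i$,
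as all edges entering or leaving $L_i$ are on $C$. Reversing the order of
the layers exchanges $P$ and $Q$. So we may assume that $R_i$ starts on $P$
for all $i$ in some set $I$ of $s$ indices.

Consider the strong subgraph $H:=C\cup\bigcup_{i\in I}(R_i\cup S_i)$. No
$u_i$ with $i\in I$ lies on $Q$, and every inner vertex of $Q$ has
out-degree $1$ in $H$. For $i<j$ in $I$, a $u_j$--$u_i$ path in $H$ must
use the edge of $Q$ from $L_j$ to $L_{j-1}$, and must then follow $Q$ all
the way to $p$. Hence the terminals $u_i$ with $i\in I$ lie in $s$ distinct
strong components of $H-p$. By Lemma~\ref{star} there is a star, a
contradiction.
\end{proof}

Group the layers, in order, into \emph{blocks} $B_0,\dots,B_{6n}$ of $2s$
layers each. For $0<i<6n$, obtain $G_i$ from $G$ by identifying all blocks
before $B_i$ to a vertex $p_i$ and all blocks after $B_i$ to a vertex
$q_i$. Then $G_i$ is strong, and $G$ contains $G_i$ with $p_i$ and $q_i$
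possibly split.

No cycle of $G_i$ contains both $p_i$ and $q_i$. Indeed, as $G$ is strong,
the blocks before $B_i$ contain a path from the head of the edge they
receive from $B_i$ to the tail of the edge they send to $B_i$. The same
holds for the blocks after $B_i$. Substituting these paths for $p_i$ and
$q_i$ in such a cycle would contradict the claim.

By Proposition~\ref{three}, $G_i$ has a double path from $p_i$ to $q_i$ as
a butterfly minor. By Observation~\ref{cycle}, this double path has an
inner vertex. So Observation~\ref{replace} lets us replace $B_i$ by a
double path with at least one vertex, joined at its first vertex to the
preceding block and at its last vertex to the next block. This does not
change $G_j$ for $j\neq i$. Make this replacement for every $i$ that is not
divisible by~$3$, and delete $B_0$ and $B_{6n}$.

We are left with disjoint copies of the $2n-1$ directed graphs
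$G_3,G_6,\dots,G_{6n-3}$, in which no vertex is split. They are linked in a
row by non-trivial double paths from $q_i$ to $p_{i+3}$, and there is one
more non-trivial double path at each end of the row. In each of these $G_i$
choose a terminal $u_i\in B_i$ and apply Proposition~\ref{three} to
$\{p_i,q_i,u_i\}$. For some $n$ of the indices the outcome is of the same
type. Using Observation~\ref{replace}, replace these $G_i$ by the minors
obtained, and replace each of the others by a double path from $p_i$
to $q_i$.

If the common type is \ref{tree}, each of the $n$ trees consists of a
$p_i$--$q_i$ path and a possibly trivial path from there to $u_i$. So we
have obtained a directed graph of type \ref{comb1}. If the common type is
\ref{triangle}, contracting the $n$ disjoint triangles gives $\DD(C)$ for a
comb $C$ whose junctions are exactly the contracted triangles. So we have
obtained a directed graph of type \ref{comb2}. In either case it is a
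butterfly minor of $D$ whose teeth are the $n$ chosen terminals $u_i$.
\qed

\end{document}
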